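\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\mainmatter

\title{Optimal teleportation of a spatial mode with a single massive particle and unentangled reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal mode teleportation with a single massive particle}
\institute{}
\maketitle

\begin{abstract}
A massive particle shared between two wells carries one ebit of mode entanglement, but the particle number superselection rule limits its use. Heaney's scheme teleports a spatial mode with this resource half of the time, and the single-particle schemes that do better become exact only for infinite reservoirs. We solve the problem for finite reservoirs that share a phase but no entanglement. For every pair of pure reservoirs we find the largest probability of exact teleportation that any local protocol can reach. Over all separable reservoirs with at most $2K$ particles on each side, the optimum is $\frac12+\frac{K^2}{2(K+1)^2}$. We then teleport a $d$-level mode with $\lceil\log_2d\rceil$ shared particles, at an asymptotically optimal failure rate. Finally, we show that the least error of deterministic teleportation with $N$-particle reservoirs is asymptotically $\pi^2/N^2$, twice that of an ordinary entangled pair.
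\end{abstract}

\section{Introduction}

Teleportation \cite{Bennett} is the basic test of whether entanglement is of practical use. It is usually carried out with an entangled pair of particles, one held by each party. Entanglement can also reside in the occupation numbers of spatial modes, and one particle spread over two wells already provides a full ebit. For massive particles, however, all local operations must conserve particle number \cite{Wick}. This superselection rule forbids a complete Bell measurement on two modes and makes the value of such entanglement less obvious \cite{Wiseman}.

The rule can be circumvented with reservoirs that serve as a phase reference \cite{Bartlett}. The reservoirs need not be entangled with each other \cite{VC}. Heaney \cite{Heaney} gave an explicit scheme in which one shared particle and a Bose--Einstein condensate (BEC) teleport a two-level mode with probability $1/2$, and left modes with $d>2$ levels for future work. Heaney and Vedral \cite{HV} argued that all four Bell outcomes can be used if the parties share a very large condensate. Bj\"ork, Laghaout and Andersen \cite{Bjork} developed a related optical scheme, whose error vanishes as its coherent states grow. Earlier, Schuch, Verstraete and Cirac \cite{SVC2} had shown that an ordinary entangled pair together with large coherent states suffices. These deterministic schemes are exact only in the limit of infinite reservoirs, and this is unavoidable \cite{SVC1,Chiribella,MB}.

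With finite resources, exact teleportation must therefore be allowed to fail. A maximally entangled two-mode state of $N$ particles teleports a $d$-level mode with probability $1-(d-1)/(N+1)$ \cite{SVC1,MB}, but it contains $\log_2(N+1)$ ebits. Finite references have also been optimised for accessible entanglement \cite{White}, Bell tests \cite{Paterek} and state discrimination \cite{Ahmadi}. Fermionic modes are treated in \cite{Debarba}, and a recent review is \cite{Review}. To our knowledge, none of these works determines how well one particle can teleport a mode when the reservoirs are finite and unentangled.

Our aim is to answer this question for arbitrary local protocols. We obtain a closed formula for the optimal success probability, which shows that $1/2$ is optimal without a shared phase and that two reservoir particles on each side already give $5/8$. No supply of ordinary entangled pairs improves on the formula. We also find the optimal leading-order failure probability for $d$-level modes, and the optimal leading-order error when failure is not allowed. The gates we use are familiar. The main new content is the proof that nothing does better.

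Section \ref{sec:setting} describes the reservoirs and the allowed operations. Section \ref{sec:main} gives the protocol and proves its optimality. Sections \ref{sec:d} and \ref{sec:det} treat $d$-level modes and deterministic teleportation.

\section{Spatial modes and shared reservoirs}\label{sec:setting}

We first describe the shared state, with a small example, and then the operations that the superselection rule permits.

Alice holds a mode $a$, whose state on the levels $n=0,\dots,d-1$ is to be teleported to Bob. Except in Sect.~\ref{sec:d}, we take $d=2$. The parties share one particle,
\[
\ket{\psi^+}_{AB}=\tfrac1{\sqrt2}\sum_{j=0}^1\ket j_A\ket{1-j}_B .
\]
They also hold reservoirs $\ket\alpha=\sum_x\sqrt{p_x}\ket x$ and $\ket\beta=\sum_y\sqrt{q_y}\ket y$, where $\ket x$ is a normalised state of $x$ particles. Every pure state has this form. The common phase of the reservoirs is unknown, so their actual state is
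\begin{equation}\label{eq:res}
\rho_{pq}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i\theta\hat N}\big(\ket\alpha\bra\alpha\otimes\ket\beta\bra\beta\big)e^{-i\theta\hat N},
\end{equation}
where $\hat N$ is the total particle number. This state is separable and commutes with $\hat N$. Conversely, averaging a separable decomposition over $\theta$ shows that every separable state commuting with $\hat N$ is a mixture of states (\ref{eq:res}). We put $r(x,y)=p_xq_y$, with $r=0$ at negative arguments.

Splitting a phase-averaged coherent BEC equally gives Poisson distributions $p=q$ of mean $\bar n$. We call this case \emph{two condensates}. A smaller example is $p_0=p_2=q_0=q_2=\frac12$, for which
\begin{equation}\label{eq:example}
\rho_{pq}=\tfrac14\ket{00}\bra{00}+\tfrac14\ket{22}\bra{22}+\tfrac14(\ket{20}+\ket{02})(\bra{20}+\bra{02}).
\end{equation}
For comparison we also consider a \emph{dual-rail pair}. This is an ordinary Bell pair of two particles, with exactly one on each side.

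Each party may add ancillas that are diagonal in particle number, apply unitaries and measurements that commute with the local particle number, and discard systems. Classical communication is unrestricted. A private BEC is a mixture of number states, so it is one of the free ancillas.

By resolving all mixtures and discarded systems in a number basis, any such protocol can be written with Kraus operators $\hat A_k\otimes\hat B_k$ satisfying
\begin{equation}\label{eq:complete}
\sum_k\hat A_k^\dagger\hat A_k\otimes\hat B_k^\dagger\hat B_k=\hat I .
\end{equation}
Here $\hat A_k$ is a bra on Alice's systems with a definite particle number $m=m_k$. The operator $\hat B_k$ maps Bob's systems to his output mode and lowers the particle number by a definite integer $l=l_k$. Our upper bounds use only these properties.

Let $\ket\Psi$ be the whole shared state at $\theta=0$. Outcome $k$ acts on the input through the matrix
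\[
K_{n'n}=\bra{n'}\hat A_k\otimes\hat B_k\ket n\ket\Psi ,
\]
on which we suppress the label $k$. Only the part of $\ket\Psi$ with $m+l+n'-n$ particles contributes to $K_{n'n}$. Restoring $\theta$ therefore conjugates $K$ by a phase gate and multiplies it by a phase. This changes neither $|\tr K|$ nor whether $K\propto\hat I$, so we set $\theta=0$ from now on.

Teleportation is \emph{exact with probability $P$} if the outcomes declared successful implement $P$ times the identity channel. Equivalently, each of them has $K=\kappa_k\hat I$, and $P=\sum|\kappa_k|^2$. The output then keeps its correlations with any other system, including the BEC used to prepare the input. For a mixed shared state, the same condition must hold on each pure component. An upper bound valid for all the components thus holds for the mixture.

\section{Teleportation with a single massive particle and finite reservoirs}\label{sec:main}

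We introduce the gates, assemble them into a protocol, and then show that the protocol is optimal. The answer is expressed through the overlaps
\begin{equation}\label{eq:S}
S_h(r)=\sum_{x,y\in\mathbb Z}\min\{r(x+h,y),\,r(x,y+h)\}.
\end{equation}
For a probability distribution $r$, the quantity $1-S_h(r)$ is the total variation distance between $r$ and its translate by $(h,-h)$.

\subsection{Local gates}

Adding spare particles to a reservoir translates $p$ or $q$ and leaves (\ref{eq:S}) unchanged. We may therefore assume that the reservoirs contain enough particles for all the kets below to exist.

\subsubsection{Number-resolved Bell measurement:}
Alice measures modes $a$, $A$ and her reservoir in the orthonormal states
\begin{align*}
\ket{\psi^\pm_m}&=\tfrac1{\sqrt2}\big(\ket{0,1,m-1}\pm\ket{1,0,m-1}\big),\\
\ket{\phi^\pm_m}&=\tfrac1{\sqrt2}\big(\ket{0,0,m}\pm\ket{1,1,m-2}\big).
\end{align*}
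Each contains exactly $m$ particles, so the measurement is allowed. Measurements within sectors of fixed total number were used for teleportation in \cite{SVC1,MB}.

\subsubsection{Exchange gate:}
Bob can apply the number-conserving swap $\ket1_B\ket y\leftrightarrow\ket0_B\ket{y+1}$ between his mode and his reservoir.

\subsubsection{Filter and phase gates:}
Suppose that Bob holds $\sum_nw_n\xi_n\ket n$ with known weights $w_n>0$, and let $w=\min_nw_n$. A measurement with success operator $\diag(w/w_n)$ produces $w\sum_n\xi_n\ket n$, as in probabilistic teleportation with a partially entangled pair \cite{Li}. If some weight vanishes, he declares failure. This filter and all phase gates are diagonal in particle number.

\subsection{The protocol}

\noindent{\bf Preparation:} Alice receives the unknown state $\xi_0\ket0+\xi_1\ket1$ in mode $a$. The parties hold $\ket{\psi^+}$ and the reservoirs.

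\medskip\noindent{\bf Measurement and communication:} Alice makes the number-resolved Bell measurement and sends the result to Bob. His unnormalised state is
\begin{align*}
\psi_m^\pm:&\quad\tfrac12\sqrt{p_{m-1}}\,\big(\xi_0\ket0\pm\xi_1\ket1\big)\ket\beta,\\
\phi_m^\pm:&\quad\tfrac12\big(\xi_0\sqrt{p_m}\,\ket1\pm\xi_1\sqrt{p_{m-2}}\,\ket0\big)\ket\beta .
\end{align*}

\noindent{\bf Correction:} After an outcome $\psi_m^\pm$, Bob only has to correct the sign. These outcomes have total probability $1/2$. After an outcome $\phi_m^\pm$, he corrects the sign, applies the exchange gate and counts his reservoir. If he finds $l$ particles, his mode is left in
\begin{equation}\label{eq:branch}
\tfrac12\big(\xi_0\sqrt{p_mq_{l-1}}\,\ket0+\xi_1\sqrt{p_{m-2}q_{l+1}}\,\ket1\big).
\end{equation}
He knows both weights and applies the filter. This branch succeeds with probability $\frac14\min\{p_mq_{l-1},p_{m-2}q_{l+1}\}$. Summing over $m$, $l$ and the two signs gives $S_2(r)/2$.

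\subsection{Optimality}

The following bound holds for any pure shared state.

\begin{lemma}\label{lem:bound}
Write $\ket\Psi=\sum_{X,Y}\ket{\Psi_{XY}}$, where $\ket{\Psi_{XY}}$ has $X$ particles on Alice's side and $Y$ on Bob's, and let $R(X,Y)=\|\Psi_{XY}\|^2$. Exact teleportation of a $d$-level mode has
\[
P\le\sum_{m,l}\ \min_{0\le n<d}R(m-n,l+n).
\]
\end{lemma}

\begin{proof}
For an outcome with labels $(m,l)$, only $\ket{\Psi_{m-n,l+n}}$ contributes to $K_{nn}$. Applying (\ref{eq:complete}) to the vector $\ket n\ket{\Psi_{m-n,l+n}}$ gives
\begin{equation}\label{eq:sector}
\sum_{k:\,(m_k,l_k)=(m,l)}|K_{nn}|^2\le R(m-n,l+n).
\end{equation}
A successful outcome has $K_{nn}=\kappa_k$ for every $n$. Minimise over $n$ and sum over $m$ and $l$.\qed
\end{proof}

Dual-rail pairs have fixed local particle numbers. Adding them only translates $R$, and the bound is unchanged.

\begin{theorem}\label{thm:main}
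With one shared particle and the reservoirs $\rho_{pq}$, the largest probability of exactly teleporting a two-level mode is
\begin{equation}\label{eq:main}
P=\frac12+\frac12\sum_{x,y}\min\{p_{x+2}q_y,\,p_xq_{y+2}\}.
\end{equation}
It is attained with one-way communication. It does not increase if the parties are also given any number of dual-rail pairs.
\end{theorem}

\begin{proof}
The protocol above attains (\ref{eq:main}). For the converse, $R(X,Y)=\frac12[r(X,Y-1)+r(X-1,Y)]$. The two quantities $R(m,l)$ and $R(m-1,l+1)$ share the term $\frac12r(m-1,l)$, so their minimum is
\[
\tfrac12r(m-1,l)+\tfrac12\min\{r(m,l-1),\,r(m-2,l+1)\}.
\]
Lemma \ref{lem:bound} now gives (\ref{eq:main}).\qed
\end{proof}

If Bob has no share of the reference, then $q$ is concentrated on one number and $P=1/2$ for every $p$. The success probability of \cite{Heaney} is thus optimal for independent condensates, whatever gates are used.

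To evaluate $S_h$, restrict $r$ to a line $x+y=t$ and to one residue class of $x$ modulo $h$. The resulting sequence $u_i$ obeys
\begin{equation}\label{eq:tele}
\sum_iu_i-\sum_i\min\{u_i,u_{i+1}\}=\sum_i(u_{i+1}-u_i)_+\ \ge\ \max_iu_i ,
\end{equation}
with equality if it is unimodal.

For two condensates, $r$ is proportional to a symmetric binomial distribution on each line. Hence $1-S_2$ is the sum, over all lines, of the two largest entries. These lie at $x-y=0,2$ for even $t$ and at $x-y=\pm1$ for odd $t$. The difference $x-y$ equals $s$ with probability $e^{-2\bar n}I_{|s|}(2\bar n)$, where $I_s$ is a modified Bessel function. The optimum is therefore
\begin{equation}\label{eq:bec}
P=1-\tfrac12e^{-2\bar n}\big[I_0(2\bar n)+2I_1(2\bar n)+I_2(2\bar n)\big]
=1-\frac1{\sqrt{\pi\bar n}}+O(\bar n^{-3/2}).
\end{equation}

\subsection{The best reservoirs}

Condensates are far from the best choice. To optimise (\ref{eq:main}) we need an inequality for maximal convolutions. We do not claim it as new (see \cite{Leng}, where a local version is proved), but we include a proof.

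\begin{lemma}\label{lem:conv}
For nonnegative numbers $u_0,\dots,u_I$ and $w_0,\dots,w_J$,
\[
\sum_{t=0}^{I+J}\max_{x+y=t}u_xw_y\ \ge\ \frac{I+J+1}{(I+1)(J+1)}\sum_xu_x\sum_yw_y .
\]
\end{lemma}

\begin{proof}
We first reduce to the decreasing rearrangements $u^*,w^*$. Fix $\lambda>0$. If some product exceeds $\lambda$, choose $x,y$ with $u^*_xw^*_y>\lambda$ and $x+y$ as large as possible. For the rearranged sequences, at most $x+y+1$ of the maxima exceed $\lambda$. For the original sequences, the products exceed $\lambda$ on $U\times V$ for some index sets of sizes $x+1$ and $y+1$. Since $|U+V|\ge x+y+1$, at least that many maxima exceed $\lambda$. Integrating over $\lambda$ shows that rearranging does not increase the left-hand side.

Now let both sequences be nonincreasing. Draw $z$ uniformly from $[0,1]$ and, given $z$, draw $x\sim\Bin(I,z)$ and $y\sim\Bin(J,z)$ independently. Each of $x$, $y$ and $x+y$ is uniform on its range. Thus
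\[
\frac1{I+J+1}\sum_t\max_{x+y=t}u_xw_y\ \ge\ \mathbb E[u_xw_y]
=\int_0^1\mathbb E[u_x|z]\,\mathbb E[w_y|z]\,dz\ \ge\ \mathbb E[u_x]\,\mathbb E[w_y].
\]
The last step is Chebyshev's integral inequality, since both conditional means are nonincreasing in $z$.\qed
\end{proof}

Put $\eta(z)=\lfloor z\rfloor/(\lfloor z\rfloor+1)$. By (\ref{eq:tele}) and Lemma \ref{lem:conv},
\[
S_1(u\otimes w)\le\eta(I)\,\eta(J)\sum_xu_x\sum_yw_y .
\]
Let $p$ and $q$ be supported on $\{0,\dots,N_A\}$ and $\{0,\dots,N_B\}$, and split both into residue classes modulo $h$. Then $S_h(r)$ is a sum of overlaps $S_1$, one for each pair of classes. The classes have at most $\lfloor N_A/h\rfloor+1$ and $\lfloor N_B/h\rfloor+1$ points, so
\begin{equation}\label{eq:Smax}
S_h(r)\le\eta(N_A/h)\,\eta(N_B/h).
\end{equation}
Equality holds when $p$ and $q$ are uniform on the multiples of $h$. Taking $h=2$ in Theorem \ref{thm:main} proves the following.

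\begin{theorem}\label{thm:best}
Over all protocols and all separable reservoir states, pure or mixed, with at most $N_A$ and $N_B$ particles on the two sides, the largest probability of exact teleportation with one shared particle is
\[
P=\tfrac12+\tfrac12\,\eta(N_A/2)\,\eta(N_B/2).
\]
It is attained by uniform superpositions of the even particle numbers.
\end{theorem}

To exceed $1/2$, each reservoir must be able to hold two particles. The state (\ref{eq:example}) then gives the optimal value $5/8$. For large reservoirs the failure probability is asymptotically $1/N_A+1/N_B$. With the optimal reservoirs no filter is needed, because the two weights in (\ref{eq:branch}) are equal unless one of them vanishes.

\section{Teleportation of a $d$-level mode}\label{sec:d}

Now let the parties share $M$ particles, each in its own copy of $\ket{\psi^+}$. With separable reservoirs, every $K$ has rank at most $2^M$, so exact teleportation requires $M\ge\log_2d$. This number of particles is enough to reach the optimal failure rate.

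\begin{theorem}\label{thm:d}
Let $M\ge\log_2d$. For any reservoirs $\rho_{pq}$, a $d$-level mode can be teleported exactly with failure probability at most $(d-1)(1-S_2(r))/2$. The least failure probability over all protocols is
\begin{itemize}
\item[(i)] $(2+o(1))(d-1)/N$ for the best separable reservoirs with at most $N$ particles on each side, when $N\to\infty$ and $d,M=o(N)$;
\item[(ii)] $(1+o(1))(d-1)/\sqrt{\pi\bar n}$ for two condensates, when $\bar n\to\infty$ with $d$ and $M$ fixed.
\end{itemize}
Both statements remain true if any number of dual-rail pairs is added.
\end{theorem}

\begin{proof}
\emph{The protocol.} Put $D=2^M$. Let $\gamma:\mathbb Z_D\to\{0,1\}^M$ be a cyclic Gray code, that is, a bijection whose consecutive values differ in one bit. Write $|\gamma|$ for the number of ones, and define $e_s(n)=n+|\gamma(n+s)|$. Alice measures in the orthonormal $m$-particle states
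\[
\frac1{\sqrt D}\sum_{n=0}^{D-1}e^{2\pi int/D}\,\ket n\,\ket{\gamma(n+s)}\,\ket{m-e_s(n)},\qquad s,t\in\mathbb Z_D .
\]
For input $n$, Bob's modes then hold the complementary string $\bar\gamma(n+s)$. He applies the number-conserving map
\[
\ket{\bar\gamma(n+s)}\ket y\mapsto\ket n\ket{y+M-e_s(n)},
\]
removes the phases and counts his reservoir. If he finds $l$ particles, level $n$ has weight $D^{-1}\sqrt{r(m-e_s(n),\,l-M+e_s(n))}$. After the filter,
\[
P=\frac1D\sum_s\sum_{m,l}\ \min_{0\le n<d}r\big(m-e_s(n),\,l-M+e_s(n)\big).
\]

The Gray code ensures that $e_s(n+1)-e_s(n)\in\{0,2\}$. All the values $e_s(n)$ therefore lie in $e_s(0)+\{0,2,\dots,h_s\}$, where
\[
h_s=d-1+|\gamma(s+d-1)|-|\gamma(s)| .
\]
Let $u_i=r(m-e_s(0)-2i,\,l-M+e_s(0)+2i)$. Then
\[
u_0-\min_{0\le i\le h_s/2}u_i\le\sum_{0\le i<h_s/2}(u_i-u_{i+1})_+ .
\]
On summing over $m$ and $l$, the term $u_0$ gives $1$ and each term on the right gives $1-S_2(r)$. The mean of $h_s$ over $s$ is $d-1$, which proves the first claim. The upper bounds on failure in (i) and (ii) follow from Theorem \ref{thm:best} and (\ref{eq:bec}).

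\emph{The converse.} Put $\Delta=d-1$. Let $b_M$ be the distribution of $(J,M-J)$ with $J\sim\Bin(M,\frac12)$. The shared state has number distribution $R_M=r*b_M$, and Lemma \ref{lem:bound} gives $P\le S_\Delta(R_M)$, with or without dual-rail pairs.

For (ii), the restriction of $R_M$ to the line $X+Y=t+M$ is $\Bin(t+M,\frac12)$, weighted by the probability of $t$ in a Poisson distribution of mean $2\bar n$. By (\ref{eq:tele}), $1-S_\Delta(R_M)$ is the mean over $t$ of the sum of the $\Delta$ largest binomial probabilities. Each of these is $(1+o(1))\sqrt{2/(\pi t)}$, and $t/2\bar n\to1$ in probability. This proves (ii).

For (i), the distribution $R_M$ is not a product, so we compare it with one that is. Take $W\ge4M$ pairs of independent fair bits. Add the first bit of each pair to $x$ and the second to $y$. This gives a product distribution $r'$ with at most $N+W$ particles on each side. The number $M'$ of unequal pairs is $\Bin(W,\frac12)$. Conditioned on $M'$ and on the number of pairs $(1,1)$, the distribution $r'$ becomes a translate of $R_{M'}$.

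The overlap $S_\Delta$ is concave and translation invariant, so it cannot decrease under convolution. For $M'\ge M$ we have $R_{M'}=R_M*b_{M'-M}$. Hence
\[
S_\Delta(r')\ge\mathbb E\,S_\Delta(R_{M'})\ge S_\Delta(R_M)-\Pr[M'<M].
\]
Hoeffding's inequality gives $\Pr[M'<M]\le e^{-W/8}$. Applying (\ref{eq:Smax}) to $r'$, we obtain
\[
P\le\eta\Big(\frac{N+W}{\Delta}\Big)^2+e^{-W/8}.
\]
The choice $W=\max\{4M,\lceil16\ln N\rceil\}$ gives $1-P\ge(2-o(1))\Delta/N$.\qed
\end{proof}

\section{Deterministic teleportation}\label{sec:det}

We return to one particle and $d=2$, and now require an output in every run. We may assume that the output lies in the levels $0$ and $1$, since replacing higher occupations by the vacuum cannot lower the fidelity. The entanglement fidelity is $F=\frac14\sum_k|\tr K|^2$, and we call $\epsilon=1-F$ the error. The fidelity averaged over pure inputs is $1-2\epsilon/3$.

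Let $C_h(p)=\sum_x\sqrt{p_xp_{x+h}}$. If Bob omits the filter, (\ref{eq:branch}) gives
\begin{equation}\label{eq:F}
\epsilon=\tfrac14\big[1-C_2(p)C_2(q)\big].
\end{equation}
On $\{0,\dots,N\}$, the largest value of $C_1$ is $\cos\frac{\pi}{N+2}$, attained by the sine state \cite{Buzek}. A sine state on the even numbers gives $C_2=\cos\frac{\pi}{\lfloor N/2\rfloor+2}$. For a Poisson distribution,
\[
C_1=\mathbb E\sqrt{x/\bar n}=1-\frac{1+o(1)}{8\bar n},\qquad
C_2=\frac{\mathbb E\sqrt{x(x-1)}}{\bar n}=1-\frac{1+o(1)}{2\bar n}.
\]

For comparison, replace the particle by a dual-rail pair. Alice can move the input into a dual-rail qubit by $\ket n\ket x\mapsto\ket{\hat n}\ket{x+n}$, using a spare particle, and teleport that qubit. Bob then applies $\ket{\hat n}\ket y\mapsto\ket n\ket{y-n}$; compare \cite{SVC2}. After both reservoirs are counted, $K=\diag(\sqrt{p_mq_l},\sqrt{p_{m-1}q_{l+1}})$, so that
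\begin{equation}\label{eq:dual}
\epsilon_{\rm dual}=\tfrac12\big[1-C_1(p)C_1(q)\big].
\end{equation}
This is optimal for dual-rail pairs. Indeed, (\ref{eq:sector}) and the triangle inequality bound $\sum|K_{00}+K_{11}|^2$ in the sector $(m,l)$ by $\big(\sqrt{R(m,l)}+\sqrt{R(m-1,l+1)}\big)^2$.

\begin{theorem}\label{thm:det}
With one shared particle, the least error over all protocols and all separable reservoirs with at most $N$ particles on each side is $(1+o(1))\pi^2/N^2$. With two condensates it is $(1+o(1))/(4\bar n)$. In both cases it is asymptotically twice the least error with a dual-rail pair.
\end{theorem}

Equations (\ref{eq:F}) and (\ref{eq:dual}) give everything except the lower bounds for the single particle. These cannot follow from (\ref{eq:sector}) alone, which does not see that only one ebit is available. We use instead the multiplicativity of determinants, which also underlies the concurrence bound for entanglement swapping \cite{Gour}.

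\begin{lemma}\label{lem:det}
Let $f,g$ be real sequences on $\mathbb Z$ with $|f_m|,|g_l|\le\Theta\le\frac18$ and $|g_{l+1}-g_l|\le\delta$. Define
\begin{align*}
\Phi_-&=\sum_xp_xe^{-2f_x},&\Phi_+&=\sum_xp_xe^{2f_{x+2}},\\
\Gamma_-&=\sum_yq_ye^{-2g_{y+1}},&\Gamma_+&=\sum_yq_ye^{2g_{y-1}},
\end{align*}
and $G=\sqrt{\Phi_+\Phi_-\Gamma_+\Gamma_-}$. Every protocol using one shared particle and $\rho_{pq}$ satisfies
\[
\epsilon+\delta\big(\sqrt{2\epsilon}+8\Theta\big)\ge\tfrac14(1-G).
\]
\end{lemma}

\begin{proof}
Adding a constant to $f$ leaves $G$ unchanged. A constant of modulus at most $2\Theta$ makes $\Phi_+\Gamma_+=\Phi_-\Gamma_-=G$. After this shift, $|f_m+g_l|\le4\Theta\le\frac12$ for all $m,l$.

For an outcome with labels $(m,l)$, define the $2\times2$ matrices
\begin{align*}
U_{nj}&=\sqrt{p_{m-n-j}}\;\hat A_k\ket{n,j,m-n-j},\\
V_{n'j}&=\sqrt{q_{l+n'+j-1}}\;\bra{n'}\hat B_k\ket{1-j,\,l+n'+j-1}.
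\end{align*}
Then $K=VU^T/\sqrt2$. Write $T_{n'nj}=V_{n'j}U_{nj}/\sqrt2$, so that $K_{n'n}=\sum_jT_{n'nj}$. For a bounded function $\mu(n,j,x,y)$, put
\[
K^\mu_{n'n}=\sum_j\mu(n,\,j,\,m-n-j,\,l+n'+j-1)\,T_{n'nj}.
\]
This is the amplitude obtained for input $n$ when the shared state is reweighted by $\mu$. By (\ref{eq:complete}),
\begin{equation}\label{eq:norm}
\sum_{k,n'}|K^\mu_{n'n}|^2=\tfrac12\sum_{j,x,y}p_xq_y\,|\mu(n,j,x,y)|^2\qquad(n=0,1).
\end{equation}
In particular, $\sum_k\|K\|^2=2$ in the Hilbert--Schmidt norm, and $\sum_k|T_{n'nj}|^2\le\frac12$. Define the off-diagonal seminorm by $\|K\|_o^2=\sum_k(|K_{01}|^2+|K_{10}|^2)$. Since $|K_{00}|^2+|K_{11}|^2\ge\frac12|\tr K|^2$, we have $\|K\|_o^2\le2\epsilon$.

For each outcome set $\tau=f_m+g_l$, $E=\diag(e^{-\tau/2},e^{\tau/2})$ and $L=VEU^TE/\sqrt2$. Then
\[
L_{n'n}=\sum_je^{(n+j-1)\tau}\,T_{n'nj},\qquad\det L=\det K .
\]
The trace is bounded by the sum of the two singular values, so
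\[
|\tr K|^2\le\|K\|^2+2|\det K|\le\|K\|^2+\|L\|^2 .
\]
Summing over $k$ gives
\begin{equation}\label{eq:4F}
4F\le2+\sum_k\|L\|^2 .
\end{equation}

We compare $L$ with $K^\mu$ for the choice
\[
\mu(n,j,x,y)=\exp\big[(n+j-1)(f_{x+n+j}+g_{y+1-n-j})\big].
\]
By (\ref{eq:norm}), $\sum_k\|K^\mu\|^2=1+\frac12(\Phi_-\Gamma_-+\Phi_+\Gamma_+)=1+G$. The entry $K^\mu_{n'n}$ is $L_{n'n}$ with $g_l$ replaced by $g_{l+n'-n}$. The diagonal entries therefore agree, and the others differ only in the coefficients of $T_{100}$ and $T_{011}$. These are also the only off-diagonal terms in which $L$ differs from $K$. The exponential has slope less than $2$ on $[-\frac12,\frac12]$, so
\[
\|L-K^\mu\|_o\le2\delta,\qquad\|L\|_o\le\|K\|_o+\|L-K\|_o\le\sqrt{2\epsilon}+8\Theta .
\]
It follows that
\[
\sum_k\|L\|^2-(1+G)=\|L\|_o^2-\|K^\mu\|_o^2\le2\|L\|_o\|L-K^\mu\|_o\le4\delta\big(\sqrt{2\epsilon}+8\Theta\big).
\]
Inserting this into (\ref{eq:4F}) proves the lemma.\qed
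\end{proof}

\begin{proof}[of Theorem \ref{thm:det}]
The fidelity is linear in the reservoir state, so it suffices to consider $\rho_{pq}$. Fix $0<\sigma<1$, and put $\omega=(1-\sigma)\pi/N$ and $s_x=\cos[\omega(x-N/2)]$. For large $N$ and $-2\le x\le N+2$, the numbers $s_x$ exceed a positive constant that depends only on $\sigma$. Define
\[
e^{2f_m}=\frac{s_m}{s_{m-2}}\quad(0\le m\le N+2),\qquad
e^{2g_l}=\frac{s_{l-1}}{s_{l+1}}\quad(-1\le l\le N+1),
\]
and continue both sequences by their end values. Then $\Theta=O(N^{-1})$ and $\delta=O(N^{-2})$.

The identity $s_{x+2}+s_{x-2}=2s_x\cos2\omega$ gives $\Phi_++\Phi_-=\Gamma_++\Gamma_-=2\cos2\omega$ for all $p$ and $q$. Hence $G\le\cos^22\omega$. If $\epsilon\le\pi^2/N^2$, Lemma \ref{lem:det} yields
\[
\epsilon\ge\tfrac14\sin^22\omega-O(N^{-3})=(1-\sigma)^2\pi^2/N^2-O(N^{-3}),
\]
uniformly in the reservoirs and the protocol. Letting $N\to\infty$ and then $\sigma\to0$ proves the first bound.

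For two condensates, let $[z]$ denote $z$ clipped to the interval $[-\bar n^{2/3},\bar n^{2/3}]$. Take $f_m=-[m-1-\bar n]/2\bar n$ and $g_l=[l-\bar n]/2\bar n$, so that $\Theta=O(\bar n^{-1/3})$ and $\delta=O(\bar n^{-1})$. Without clipping, each of $\Phi_\pm,\Gamma_\pm$ has the form
\[
e^{-1/\bar n}\,\mathbb E\,e^{\pm(x-\bar n)/\bar n}
=\exp\big[-\bar n^{-1}+\bar n(e^{\pm1/\bar n}-1)\mp1\big]=1-\frac1{2\bar n}+O(\bar n^{-2}).
\]
Clipping matters only on an event of probability $e^{-\Omega(\bar n^{1/3})}$. By the Cauchy--Schwarz inequality, it changes these means by less than any power of $1/\bar n$. Thus $G=1-1/\bar n+O(\bar n^{-2})$, and Lemma \ref{lem:det} gives $\epsilon\ge1/(4\bar n)-O(\bar n^{-4/3})$.\qed
\end{proof}

\section{Discussion and conclusion}

We have found the optimal probability of exactly teleporting a two-level mode with one massive particle and finite, unentangled reservoirs. The value $1/2$ reflects the absence of a shared phase. Once a phase is shared, the failure probability can fall as $2/N$, and the only entanglement needed is that of the single particle. A maximally entangled two-mode state with the same total of $2N$ particles fails about four times less often \cite{SVC1,MB}, but it needs a number of ebits that grows without bound.

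The comparison with particle entanglement depends on the task. For exact teleportation, Theorem \ref{thm:main} shows that one shared particle is at least as good as any number of dual-rail pairs. With the reservoirs of Theorem \ref{thm:best}, such pairs alone never succeed, since $S_1(r)=0$. For deterministic teleportation the order is reversed, and the single particle has twice the error.

Both facts can be read off from the protocols. A dual-rail pair requires the reservoirs to absorb a difference of one particle in every run. The single particle requires a difference of two, in half of the runs. For broad, smooth reservoirs, the failure probability is linear in this difference and the deterministic error is quadratic. Theorem \ref{thm:det} shows that no protocol avoids the resulting factor of two.

We have allowed arbitrary number-conserving local gates. The bounds therefore apply to every restricted gate set, but we have not decomposed the optimal protocols into tunnelling and Raman pulses. Theorems \ref{thm:main} and \ref{thm:best} are exact at every reservoir size, whereas the optimal values in Theorems \ref{thm:d} and \ref{thm:det} hold to leading order. It would be interesting to find their exact finite-size forms, and to extend (\ref{eq:main}) to reservoirs at nonzero temperature.

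\end{document}
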